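# The smallest linear seesaw seeded by a dark sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a linear seesaw whose lepton-number-violating entry is induced at one loop by a dark sector of only three real scalar singlets. The model adds 11 degrees of freedom to the Standard Model, against 13 for the smallest earlier dark linear seesaw, and its neutrino masses need no counterterm at any order. We prove that 11 is the minimum for finite one-loop models built from scalars and fermions, and that the field content reaching it is unique. With an exact abelian symmetry, broken spontaneously, the minimum is 13. It is 14 if a single $U(1)$ also supplies the dark parity, where the known realization needs 22. We give models reaching both bounds, and discuss $\mu\to e\gamma$, dark matter and colliders.

## I. Introduction

Neutrino oscillations and dark matter both call for fields beyond the Standard Model (SM). The two can be linked by letting dark particles generate the small lepton-number-violating entry of a low-scale seesaw. For the linear seesaw [1], this was done with gauged $B-L$ in Ref. [2]. It was done within the SM gauge group by Cárcamo Hernández, Vishnudath and Valle [3] and by Batra, Câmara and Joaquim [4]. The latter authors have recently given a version with spontaneous lepton number violation [5].

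In Refs. [3–5] the dark loop is a fermion self-energy, which requires dark fermions and a dark weak doublet. Each model is presented as minimal, but without a lower bound.

In this paper we determine the minimum and reach it. We measure the size of a model by the number $n$ of new degrees of freedom, counting one per real scalar and two per Weyl component. Table I summarizes the results.

| Model | Lepton number breaking | Dark | Total $n$ |
|---|---|---|---|
| Ref. [3] | triplet vacuum value and soft term | 12 | 30 |
| Ref. [3], cut to one generation | same | 8 | 18 |
| Ref. [4] | soft | 9 | 13 |
| Ref. [5] | spontaneous, single $U(1)$ | 16 | 22 |
| **Model A** | soft | **3** | **11** |
| **Model B** | spontaneous, $U(1)\times\mathcal Z_2$ | **3** | **13** |
| **Model C** | spontaneous, single $U(1)$ | **4** | **14** |

*Table I. Degrees of freedom of dark linear seesaw models. Models A, B and C are each optimal in their class.*

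The construction uses three known ingredients. The visible sector is that of the two-doublet linear seesaw [6], where the small vacuum expectation value (VEV) of the second doublet comes from a free parameter. Inducing a small VEV by a dark loop was proposed for triplet and Dirac neutrino models in Ref. [7]. Breaking lepton number softly by one unit was used at tree level by Ma [8]. What is new here is their realization with singlet dark scalars alone, and the proofs of optimality.

## II. The model

We add two left-handed singlet fermions $N^c$ and $S$, a leptophilic doublet $\chi$, a real singlet $s$ and a complex singlet $\xi$. This gives $n=4+4+1+2=11$. Only $s$ and $\xi$ are dark.

| | $L_\alpha$ | $l^c_\alpha$ | $N^c$ | $S$ | $\Phi$ | $\chi$ | $s$ | $\xi$ |
|---|---|---|---|---|---|---|---|---|
| $SU(2)_L\times U(1)_Y$ | $(2,-\frac12)$ | $(1,1)$ | $(1,0)$ | $(1,0)$ | $(2,\frac12)$ | $(2,\frac12)$ | $(1,0)$ | $(1,0)$ |
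| $U(1)_{\mathcal L}$ | $1$ | $-1$ | $-1$ | $1$ | $0$ | $-2$ | $0$ | $-1$ |
| $\mathcal Z_2$ | $+$ | $+$ | $+$ | $+$ | $+$ | $+$ | $-$ | $-$ |

*Table II. Fields and charges of Model A.*

The allowed neutrino Yukawa and mass terms are

$$-\mathcal L_Y=y_\alpha L_\alpha N^c\Phi+y'_\alpha L_\alpha S\chi+MN^cS+\text{H.c.}\tag{1}$$

In terms of $B_\Phi=\Phi^\dagger\Phi$, $B_\chi=\chi^\dagger\chi$, $B_s=s^2/2$ and $B_\xi=\xi^*\xi$, the scalar potential is

$$\mathcal V=\sum_i\bar m_i^2B_i+\sum_{i\le j}\lambda_{ij}B_iB_j+\lambda_4|\chi^\dagger\Phi|^2+\Big[\lambda\,\chi^\dagger\Phi\,\xi^2+\frac{\mu^2}{\sqrt2}\,s\,\xi+\text{H.c.}\Big].\tag{2}$$

This contains every renormalizable term invariant under $U(1)_{\mathcal L}\times\mathcal Z_2$, plus the soft term $\mu^2$, which breaks lepton number by one unit. Rephasings make $M$, $\lambda$ and $\mu^2$ real and positive.

Take $\lambda_{\Phi\Phi}>0$, the other quartic couplings non-negative, and $\lambda^2\le\lambda_4\lambda_{\xi\xi}$. Take also $\bar m_\Phi^2<0$, the other $\bar m_i^2$ positive, and $\bar m_s^2\bar m_\xi^2>\mu^4$. Then $\mathcal V\ge\bar m_\Phi^2B_\Phi+\lambda_{\Phi\Phi}B_\Phi^2$, with equality only at $\chi=s=\xi=0$. At the global tree-level minimum, therefore, only $\Phi$ has a VEV, $v/\sqrt2\simeq174$ GeV. The dark parity is unbroken and the light neutrinos are massless.

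The neutral components $H$ and $A$ of $\chi$, and its charged component, have masses

$$m_H^2=m_A^2=\bar m_\chi^2+\tfrac12(\lambda_{\Phi\chi}+\lambda_4)v^2,\qquad m_{H^\pm}^2=m_H^2-\tfrac12\lambda_4v^2 .$$

Write $\xi=(\xi_R+i\xi_I)/\sqrt2$ and $m_i^2=\bar m_i^2+\lambda_{\Phi i}v^2/2$ for $i=s,\xi$. The field $\xi_I$ has mass $m_\xi$. The fields $(s,\xi_R)$ mix into states $D_1$ and $D_2$ through

$$M^2_{s\,\xi_R}=\begin{pmatrix}m_s^2&\mu^2\\ \mu^2&m_\xi^2\end{pmatrix}.\tag{3}$$

### A. Neutrino masses

Closing the $\xi$ lines of the vertex $\lambda$ adds $\lambda\langle\xi^2\rangle\chi^\dagger\Phi+\text{H.c.}$ to the potential. With Euclidean momenta,

$$\langle\xi^2\rangle=\frac12\int\!\frac{d^4k}{(2\pi)^4}\left[\frac{k^2+m_s^2}{(k^2+m_{D_1}^2)(k^2+m_{D_2}^2)}-\frac1{k^2+m_\xi^2}\right]=\frac{\mu^4 I}{32\pi^2}.\tag{4}$$

The last step uses $(k^2+m_s^2)(k^2+m_\xi^2)-(k^2+m_{D_1}^2)(k^2+m_{D_2}^2)=\mu^4$. Here $I=I(m_{D_1}^2,m_{D_2}^2,m_\xi^2)$, with

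$$I(x_1,x_2,x_3)=\int_0^\infty\frac{t\,dt}{(t+x_1)(t+x_2)(t+x_3)}=\sum_i\frac{x_i\ln x_i}{\prod_{j\ne i}(x_i-x_j)}>0 .\tag{5}$$

The second doublet thus acquires a finite VEV $v_\chi/\sqrt2$, with

$$v_\chi=-\frac{\lambda\,\mu^4 I}{32\pi^2m_H^2}\,v .\tag{6}$$

The neutrino mass matrix in the basis $(\nu,N^c,S)$ becomes

$$M_\nu=\begin{pmatrix}0&m_D&\varepsilon\\ m_D^T&0&M\\ \varepsilon^T&M&0\end{pmatrix},\qquad m_D=\frac{yv}{\sqrt2},\qquad\varepsilon=\frac{y'v_\chi}{\sqrt2}.\tag{7}$$

Any lepton-number-violating diagram must contain a dark loop, and dark fields couple to no fermion. At one loop such a diagram can only be a tadpole, so the zeros in Eq. (7) are exact at this order. There is no scotogenic or inverse seesaw contribution. For small mixing $V=m_D/M$, the light neutrino mass matrix is

$$\boxed{\,m_\nu=-(V\varepsilon^T+\varepsilon V^T)=C\,(yy'^T+y'y^T),\qquad C=\frac{\lambda\,\mu^4\,I\,v^2}{64\pi^2\,M\,m_H^2}.\,}\tag{8}$$

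This matrix has rank two for independent $y$ and $y'$, and it fits any oscillation data with one massless neutrino [9]. Write $m_\nu=U^*\,\mathrm{diag}(m_i)\,U^\dagger$, and let $u_i$ be the columns of $U^*$. For normal ordering, define the unit vectors

$$a,\,b=\frac{\sqrt{m_3}\,u_3\pm i\sqrt{m_2}\,u_2}{\sqrt\Sigma},\qquad\Sigma=m_2+m_3 .\tag{9}$$

They satisfy $ab^T+ba^T=2m_\nu/\Sigma$. The data are therefore reproduced by

$$y=|y|\,a,\qquad y'=|y'|\,b,\qquad 2C\,|y|\,|y'|=\Sigma .\tag{10}$$

For inverted ordering, replace the indices $(3,2)$ by $(2,1)$.

### B. Calculability to all orders

We apply the standard power counting for softly broken symmetries [10]. An operator of lepton number $\ell$ requires at least $|\ell|$ insertions of $\mu^2$, and each insertion lowers the degree of divergence by two. A counterterm of dimension $d$ can therefore arise only if

$$d+2|\ell|\le4 .$$

For $|\ell|=1$, the only gauge-invariant, $\mathcal Z_2$-even operators allowed are $s\xi$ and its conjugate, which are already present. For $|\ell|\ge2$ there is none. Hence $\chi^\dagger\Phi$, $LS\Phi$, $SS$ and $N^cN^c$ need no counterterm at any order, and the neutrino masses are finite functions of the renormalized parameters.

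The cubic soft terms of Refs. [3, 4] do not share this property. In the notation of Ref. [4], $\nu_R$ can emit $\Phi$, $\eta$ and the real dark singlet in turn, through $\mathbf Y_D$, $\mathbf Y_f$ and $Y_R$. The three scalars can then meet at the soft vertex $\kappa$. This is the only diagram for a $\nu_R$ Majorana mass with these four vertices, and its ultraviolet part is proportional to

$$\int d^4p\,d^4q\;\frac{p\cdot q}{p^4\,q^4\,(p-q)^2}.\tag{11}$$

The angular average of $p\cdot q/(p-q)^2$ is $\min(p^2,q^2)/[2\max(p^2,q^2)]$, so the integral diverges logarithmically. Similarly, in Ref. [3] the vertices $A_\Phi$ and $\lambda_{15}$ generate at one loop a divergent $\eta^\dagger\Phi\xi^*$ term that is absent from the Lagrangian. These divergences affect the light masses only beyond one loop, but for generic couplings they require additional free parameters.

### C. Spontaneous breaking

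**Model B.** Add a visible complex singlet $\sigma$ with lepton number $1/2$, and keep $U(1)_{\mathcal L}\times\mathcal Z_2$ exact. This gives $n=13$. No new Yukawa coupling is allowed. The most general potential is Eq. (2) with $\sigma^*\sigma$ added to the $B_i$, and with the soft term replaced by

$$\lambda'\,s\,\xi\,\sigma^2+\text{H.c.}\tag{12}$$

Equations (3)–(10) then hold with $\mu^2=\sqrt2\,\lambda'\langle\sigma\rangle^2$, and with the $\sigma$ portal terms included in the masses.

**Model C.** Now impose $U(1)_{\mathcal L}$ alone. Make $s$ complex with lepton number $1/3$, and give $\sigma$ lepton number $2/3$. This gives $n=14$, again with no new Yukawa coupling.

A monomial $\sigma^ps^q\xi^r$, with negative powers denoting conjugates, has lepton number $(2p+q-3r)/3$. Up to dimension four, the invariant terms other than products of moduli and $|\chi^\dagger\Phi|^2$ are

$$\lambda\,\chi^\dagger\Phi\,\xi^2+\kappa_1\sigma s\xi+\kappa_2\sigma^*s^2+\lambda'_1\sigma^2s^*\xi+\lambda'_2s^3\xi+\text{H.c.}\tag{13}$$

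The VEV of $\sigma$ preserves the matter parity $(-1)^{3(\mathcal B-\mathcal L)+2J}$, where $J$ is the spin. Only $s$ and $\xi$ are odd under it. As in Refs. [3, 5], dark matter stability is thus a remnant of lepton number.

For real couplings, the real and imaginary parts of $(s,\xi)$ form two blocks of the form (3). Their off-diagonal entries are $\mu^2_{R,I}=\lambda_1'\langle\sigma\rangle^2\pm\kappa_1\langle\sigma\rangle$. Applying Eq. (4) to each block, we recover Eqs. (6)–(10) with

$$\mu^4I\;\to\;\mu_R^4I_R-\mu_I^4I_I ,\tag{14}$$

which is generically non-zero.

In both models, every term containing $\chi$ linearly also contains dark fields, so $v_\chi=0$ at tree level when $\chi$, $s$ and $\xi$ have positive mass matrices. Both Lagrangians are the most general ones allowed by their symmetry, so neutrino masses are again finite to all orders. Both models contain a Majoron.

## III. Minimality

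We call *one-loop dark linear seesaw* any renormalizable extension of the SM by scalars and fermions with the following properties.

* **(a)** An unbroken symmetry acts trivially on the SM fields. New multiplets on which it also acts trivially are *visible*, and the others are *dark*. In each sector, new fermions with gauge charges are vector-like.
* **(b)** The visible fields include at least two singlet fermions $N_a$ with an invertible mass matrix $\mathsf M$. The three light neutrinos are massless at tree level.
* **(c)** At one loop, dark loops give the light neutrinos a mass matrix of rank at least two, free of quadratic and logarithmic divergences. The $\nu$–$N$ entry $\varepsilon$ makes a non-zero contribution to it.

Both divergences are absent whenever a symmetry forbids the counterterm. All the models of Table I belong to this class.

**Theorem 1.** *Every one-loop dark linear seesaw has $n\ge11$. Equality holds only for the field content of Model A: two singlet fermions, one visible scalar doublet and three real dark singlet scalars.*

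**Theorem 2.** *Suppose in addition that the Lagrangian is the most general one invariant under an abelian group $G$, which contains the dark symmetry and acts on the three lepton doublets with a common phase. Suppose that the tree-level light masses stay zero under small changes of its parameters. Then $n\ge13$. If $G$ is a single $U(1)$, and the dark symmetry is built from it, baryon number and fermion parity, then $n\ge14$.*

Models A, B and C reach these three bounds.

### A. Dark tadpoles

No vertex has exactly one dark leg, so a one-loop diagram with visible external legs has either a fully dark loop or no dark line. For a neutrino mass, the dark loop is one of two types. It is either a self-energy, with one dark fermion and one dark scalar, or a tadpole that shifts the VEVs of visible scalars.

**Lemma.** *If the dark fields have at most two distinct masses, any finite linear combination of dark tadpoles vanishes.*

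*Proof.* The tadpoles are first derivatives of the one-loop potential $\frac12\mathrm{Str}\int\frac{d^4k}{(2\pi)^4}\ln(k^2+\mathcal M^2)$. Any linear combination therefore has the form

$$\int\!\frac{d^4k}{(2\pi)^4}\sum_j\frac{c_j}{k^2+m_j^2},\tag{15}$$

where $j$ runs over the distinct dark masses, bosonic or fermionic. Finiteness requires $\sum_jc_j=0$ and $\sum_jc_jm_j^2=0$. With one or two distinct masses, this forces all $c_j=0$. ∎

A self-energy needs at least three dark degrees of freedom. By the lemma, so does a finite tadpole contribution. The dark sector therefore has at least three.

### B. Proof of Theorem 1

We assume $n\le12$, which will also serve for Theorem 2.

*Step 1: the mass formula.* After subtracting two singlet fermions and the dark sector, at most five visible degrees of freedom remain. A vector-like fermion multiplet with non-zero isospin needs at least six, as does a scalar triplet coupling to $LL$. So the visible neutral fermions are just $\nu_\alpha$ and $N_a$, and there is no tree-level $\nu\nu$ entry.

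Condition (b) then reads $m_D\mathsf M^{-1}m_D^T=0$. The massless states have $N=-V^T\nu$, with $V=m_D\mathsf M^{-1}$. Up to an invertible normalization of these states, their one-loop mass matrix is

$$m_\nu=\Pi_{\nu\nu}-(V\varepsilon^T+\varepsilon V^T)+V\,\Pi_{NN}V^T .\tag{16}$$

Here $\Pi_{\nu\nu}$, $\varepsilon$ and $\Pi_{NN}$ are the zero-momentum corrections to the three blocks, tadpoles included.

If $\Phi$ is the only visible doublet, the tadpole part of $\varepsilon$ is proportional to $m_D$. It then drops out of Eq. (16), because $Vm_D^T=0$. Hence either a self-energy contributes to $\varepsilon$, or there is a second visible doublet.

*Step 2: a self-energy contributes to $\varepsilon$.* A vector-like dark fermion of half-integer isospin would give $n\ge4+8+1=13$. So all dark fermions have integer isospin. The vertex with $L$ then contains a dark scalar of half-integer isospin, and the vertex with $N_a$ contains one of integer isospin. Including the fermion, the dark sector has at least $4+1+2=7$ degrees of freedom, so $n\ge11$.

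Suppose $n=11$. The dark fields are then a doublet $\eta$, a real singlet $\phi$ and a neutral Weyl singlet $F$ of mass $m_F$. The only visible scalar is $\Phi$, so tadpoles do not contribute.

Let $f_\alpha$ and $h_a$ be the couplings of $L_\alpha F\eta$ and $N_aF\phi$, and put $u=Vh$. The real fields $(\eta_R^0,\eta_I^0,\phi)$ couple $F$ to the light neutrinos through the flavor vectors

$$g_j=\big(f/\sqrt2,\;if/\sqrt2,\;-u\big).$$

The divergent part of $m_\nu$ does not depend on the scalar masses or mixing. It is proportional to

$$m_F\sum_jg_jg_j^T=m_F\,uu^T .$$

Finiteness thus requires $m_Fu=0$. But the contribution of $\varepsilon$ is linear in $m_Fu$, so it vanishes too, contradicting (c). This case therefore requires $n\ge12$.

*Step 3: there is a second visible doublet.* Now $n\ge4+4+3=11$. If equality holds, the dark sector is either three real scalar components, or one Weyl singlet and one real singlet.

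Consider the second possibility. With two singlet fermions, $m_D\mathsf M^{-1}m_D^T=0$ forces $m_D$, and hence $V$, to have rank one. Let $z$ be the flavor vector spanning the columns of $V$. Choose the basis in which the second doublet has no tree-level VEV. The dark singlets have no Yukawa coupling to $L$, so the self-energy contributes only to $\Pi_{NN}$. Therefore

$$m_\nu=c_1\,zz^T+c_2\,(zw^T+wz^T),\tag{17}$$

where $c_2$ is the induced VEV of the second doublet and $w$ is built from its Yukawa couplings.

Rank two requires $c_2\ne0$ and $w$ not parallel to $z$. The two matrices in Eq. (17) are then linearly independent, so $c_2$ must be finite on its own. There are only two dark masses, so the lemma gives $c_2=0$, a contradiction.

The dark sector thus consists of three real scalar components, and by the lemma their masses are distinct. An electrically charged scalar contains two degenerate real components. The three fields therefore cannot include a charged singlet or form an isotriplet, and must be neutral singlets. ∎

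The bound $n\ge12$ of Step 2 is also sharp. It is reached by one generation of the fields of Ref. [3], with the triplet replaced by a soft coupling $\eta^\dagger\Phi\xi^*$. Both dark scalars are then complex, so $\sum_jg_jg_j^T=0$.

### C. Proof of Theorem 2

Suppose $n\le12$. Steps 2 and 3 each account for at least 11 degrees of freedom. The visible scalars are therefore one or two doublets and at most one real singlet $\sigma$. Choose all fields to have definite $G$ charges. In each of two cases we find an allowed parameter change that generates a tree-level mass.

*Case 1: two doublets with different charges both have VEVs $v_i$.* Let $Y_i$ be their neutrino Yukawa matrices. There is no room for the dark sector of Step 2, so $\varepsilon$ is a linear combination of the $Y_i$. By (c), $VY_i^T+Y_iV^T\ne0$ for some $i$.

The rescaling $Y_i\to(1+t)Y_i$ respects $G$ and leaves the tree-level vacuum unchanged. It generates the mass matrix

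$$-\frac{t\,v_i}{\sqrt2}\,(VY_i^T+Y_iV^T)+O(t^2)\ne0 .$$

*Case 2: otherwise.* After rotating doublets of equal charge, only one doublet has a VEV. Combine $G$ with hypercharge so that this doublet is neutral. The unbroken subgroup $G_0$ is then either $G$, or the index-two subgroup that fixes $\langle\sigma\rangle\ne0$.

Since $m_\nu\ne0$, the bilinear $\nu\nu$ is $G_0$-invariant. By (c), some column $V_a$ of $V$ is non-zero. The field $N_a$ is then a component of the light states, so it has the same $G_0$ charge as $\nu$, and $N_aN_a$ is $G_0$-invariant.

It follows that either $N_aN_a$ or $\sigma N_aN_a$ is allowed by $G$. Changing its coefficient shifts $\mathsf M_{aa}$ by some $\delta$, which generates the tree-level mass matrix $\delta\,V_aV_a^T+O(\delta^2)\ne0$.

Both cases contradict the hypothesis, so $n\ge13$.

Finally, let $G=U(1)$. A real scalar multiplet is then neutral and cannot be dark. The number of dark degrees of freedom is even, and hence at least four. For $n\le13$, Step 1 holds unchanged, and the counts 13, 11 and 11 in Steps 2 and 3 become 14, 12 and 12. At most one real visible singlet can again be added, and the same two cases apply. Hence $n\ge14$. ∎

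## IV. Phenomenology

We illustrate Model A by evaluating the analytic expressions at one point:

$$\begin{gathered}M=0.5\ \text{TeV},\quad m_H\simeq m_{H^\pm}=1\ \text{TeV},\quad m_s=1.5\ \text{TeV},\quad m_\xi=3\ \text{TeV},\\ \lambda=0.1,\quad|y|=0.02,\quad|y'|=0.005 .\end{gathered}\tag{18}$$

Here $|V|\simeq7.0\times10^{-3}$ and $I\simeq0.080\ \text{TeV}^{-2}$. For normal ordering, $\Sigma\simeq0.059$ eV [11]. Equations (6) and (10) then give $|v_\chi|\simeq1.2$ keV and $\mu\simeq120$ GeV. Because $m_\nu\propto\mu^4$, the parameter that breaks lepton number can lie at the weak scale.

### A. Charged lepton flavor violation

The decay $\mu\to e\gamma$ proceeds through $W$ and $H^\pm$ loops. The standard one-loop expressions [4, 6] give

$$\mathrm{Br}(\mu\to e\gamma)=\frac{3\alpha_{em}}{2\pi}\left|V_e^*V_\mu\,G_W\!\Big(\frac{M^2}{m_W^2}\Big)+\frac{v^2\,y_e'^*y'_\mu}{4m_{H^\pm}^2}\,G_H\!\Big(\frac{M^2}{m_{H^\pm}^2}\Big)\right|^2,\tag{19}$$

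where

$$G_W(x)=\frac{x(1-5x-2x^2)}{4(1-x)^3}-\frac{3x^3\ln x}{2(1-x)^4},\qquad G_H(x)=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4}.$$

At the point (18) the $W$ loop dominates, with $G_W\simeq0.42$, and

$$\mathrm{Br}(\mu\to e\gamma)\simeq1.4\times10^{-12}\,|a_ea_\mu|^2 .$$

Equation (9) gives $|a_ea_\mu|\lesssim0.3$, depending on the CP phases. The rate can therefore approach the MEG II limit of $1.5\times10^{-13}$ [12]. Reducing the dark sector thus keeps the observable flavor violation found in Ref. [3].

### B. Dark matter phenomenology

At the point (18) the stable particle is $D_1\simeq s$, with a mixing angle $\theta\simeq2\times10^{-3}$. The heavier states decay promptly through $D_2\to D_1H$ and $\xi_I\to D_1A$, with amplitudes of size $\lambda v\theta$.

For $m_{D_1}>m_H$, the contact term $\lambda_{\chi s}$ lets $D_1$ annihilate into the four real components of $\chi$, with

$$\sigma v_{\rm rel}=\frac{\lambda_{\chi s}^2}{16\pi m_{D_1}^2}\sqrt{1-\frac{m_H^2}{m_{D_1}^2}} .\tag{20}$$

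The thermal value $2.2\times10^{-26}\ \text{cm}^3/\text{s}$ [13] is obtained for $\lambda_{\chi s}\simeq0.53$.

Nuclear scattering is controlled by a different coupling, the Higgs portal [14]:

$$\sigma_{\rm SI}=\frac{\lambda_{\Phi s}^2f_N^2m_N^4}{4\pi m_h^4m_{D_1}^2}\simeq4\times10^{-49}\ \text{cm}^2\left(\frac{\lambda_{\Phi s}}{0.01}\right)^2,\tag{21}$$

with $f_N\simeq0.3$. For $\lambda_{\Phi s}=0.01$ this is about two orders of magnitude below the LZ limit of Ref. [15]. The doublet needed for neutrino masses therefore also allows a thermal singlet relic with a small direct detection rate.

### C. Collider experiments

Unlike in Refs. [3–5], no dark particle carries electroweak charge. The new doublet is pair-produced by the Drell–Yan process, and for $m_{H^\pm}>M$ it decays visibly through $H^\pm\to\ell^\pm N$, where $N$ is the heavy quasi-Dirac neutrino [6].

With a single heavy pair, the flavor fractions are $|b_\alpha|^2$ in this decay and $|a_\alpha|^2$ in $N\to\ell W$. Since $(m_\nu)_{ee}=\Sigma\,a_eb_e$, they satisfy

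$$\frac{\Gamma(H^+\to e^+N)}{\sum_\ell\Gamma(H^+\to\ell^+N)}\cdot\frac{\Gamma(N\to eW)}{\sum_\ell\Gamma(N\to\ell W)}=\frac{m_{\beta\beta}^2}{\Sigma^2},\tag{22}$$

where $m_{\beta\beta}$ is the effective mass of neutrinoless double beta decay. This relation follows from Eq. (9) and tests the minimal field content.

## V. Summary and conclusions

Three real scalar singlets are enough to seed the linear seesaw. The resulting model has 11 new degrees of freedom, fits the oscillation data, is a pure linear seesaw at one loop, and has finite neutrino masses to all orders. No one-loop dark linear seesaw is smaller, and no other field content has the same size.

With an exact abelian symmetry the minimum is 13. With a single $U(1)$ that also stabilizes dark matter it is 14. Models B and C reach these bounds.

The bounds count degrees of freedom and apply to one-loop models without new gauge bosons. Higher-loop seeds are not covered. A global fit of Model A and the Majoron phenomenology of Models B and C are left for future work.
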